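\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\bdy}{\partial}
\newcommand{\Zh}{\widehat{Z}}

\title[A short route to standard position]{A short route to standard position for surfaces in weakly generalized alternating link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Standard position describes a surface in an alternating link complement by cyclic words read from the diagram. Purcell and Tsvietkova extended it to weakly generalized alternating links in 3-manifolds. They deduced that these links are prime and that, under a representativity hypothesis, their essential Conway spheres are visible or hidden. We give short, self-contained proofs of these three results. With the link left in place, preserving meridianal form amounts to sliding a puncture past a trivalent vertex. One Euler characteristic count then gives primeness and shows that a Conway sphere is tiled by squares. The visible--hidden dichotomy follows by looking at the four neighbors of a single square.
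\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

An essential surface in the complement of an alternating link can be moved so that its intersection with the projection sphere records its topology. This is the \emph{standard position} of Menasco~\cite{Menasco} and Menasco--Thistlethwaite~\cite{MT}. It is closely related to Haken's normal form~\cite{Haken}, which Lackenby~\cite{Lackenby} and Futer--Gu\'eritaud~\cite{FG} used in decompositions of link complements into polyhedra and blocks. Howie and Purcell~\cite{HP} developed normal form for \emph{weakly generalized alternating links}, whose diagrams lie on closed surfaces in compact 3-manifolds.

Purcell and Tsvietkova~\cite{PT} brought standard position to this setting. In this paper we reprove their three principal results. (Statement numbers for \cite{PT} refer to the arXiv version of August 2023.)

The first is that an essential surface can be made normal without increasing its weight, and without taking its boundary out of meridianal form \cite[Theorem~6.2]{PT}. This is Theorem~\ref{Thm:Normal} below.

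The second is that every weakly generalized alternating link is prime \cite[Theorem~10.3]{PT}. This is Theorem~\ref{Thm:Prime}. Earlier cases are due to Menasco~\cite{Menasco}, to Howie~\cite{Howie} for links in $S^3$, and to Howie and Purcell \cite[Corollary~4.7]{HP}.

The third is that, for a cellular diagram with hat-representativity greater than four, every essential Conway sphere is visible or hidden \cite[Theorem~12.1]{PT}. This is Theorem~\ref{Thm:Conway}, in which the projection surface no longer needs to be connected. The classical case is due to Menasco~\cite{Menasco}, and the terminology to Thistlethwaite~\cite{Thistlethwaite}.

\subsection{Meridianal form}
In \cite{PT} the link is removed and its exterior is cut into chunks. The delicate step of normalization is then to follow a meridian through the truncation faces and the gluing maps. We instead keep the link in place, as Menasco does, and cap off the surface with meridian disks. The link and its crossing arcs form a trivalent graph, and meridianal form is just transversality to that graph. The delicate step becomes a single push across a vertex. It is the same isotopy as in \cite{PT}, seen before cutting. The other steps are the usual innermost disk and outermost arc moves, as in \cite{FG, HP, PT}.

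\subsection{Cyclic words and Conway spheres}
The curves in which a surface meets the chunk boundaries spell words in Menasco's letters $P$ (puncture) and $S$ (saddle). The combinatorial area of \cite{HP, PT} counts a $P$ twice as heavily as an $S$. We count them equally, which corresponds to cone angle $\pi$ along the link. The resulting identity is a rearrangement of a familiar Euler characteristic count; see for instance Hass, Thompson and Tsvietkova~\cite{HTT}. It gives irreducibility and primeness together, and it shows that all words of a Conway sphere have length four.

The remaining task is to show that two saddles are never adjacent. The classical proof uses innermost curves on the projection sphere \cite{Menasco, HTT}, and it does not carry over directly to higher genus. The proof in \cite{PT} rests on a six-case analysis of curves that return to a saddle (Proposition~7.2 there), the exclusion of $SSSS$ disks (Theorem~9.1), and a word-by-word study of innermost and outermost curves (Section~12). We replace all of this by three short lemmas. They use Menasco's observation that consecutive saddles lie on opposite sides of a curve. The new points are a parity argument, which shows that the corners of each square are distinct, and the observation that adjacent saddles would force one curve to lie on both sides of another. Neither meridianal incompressibility nor least weight is needed.

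We neither use nor reprove the auxiliary results of \cite[Sections~7, 9 and~11]{PT}, which have further applications to counting surfaces~\cite{PT2}. From \cite{HP, PT} we take only definitions and the construction of the chunks, which we recall.

\subsection{Organization}
Sections~\ref{Sec:WGA}, \ref{Sec:Chunks} and~\ref{Sec:Normal} set up the links, the chunks, and normal surfaces with their words. Section~\ref{Sec:Area} contains the Euler characteristic count. We prove the normal form theorem in Section~\ref{Sec:Meridianal}, primeness in Section~\ref{Sec:Prime}, and the classification of Conway spheres in Section~\ref{Sec:Conway}.

\section{Weakly generalized alternating links}\label{Sec:WGA}

We work in the setting of \cite{HP, PT}.

\begin{assumption}
The 3-manifold $Y$ is compact, orientable and irreducible. The projection surface $\Pi=\bigcup_j\Pi_j$ is closed, orientable, possibly disconnected, and embedded in the interior of $Y$. The manifold $Y-N(\Pi)$ is irreducible, and $\bdy Y$ is incompressible in it.
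\end{assumption}

Write $\Pi^+=\bigcup\Pi_j^+$ and $\Pi^-=\bigcup\Pi_j^-$ for the two copies of $\Pi$ in the boundary of $Y-N(\Pi)$. A link $L\subset N(\Pi)$ has a diagram $\pi(L)$ on $\Pi$. This is a 4-valent graph, and the components of its complement are called \emph{regions}. The diagram is \emph{cellular} if every region is a disk.

Consider the disks in $Y-N(\Pi)$ whose boundaries are essential curves on $\Pi_j^{\pm}$ transverse to the diagram. Let $r_j^{\pm}$ be the least number of points in which such a curve meets the diagram, with $r_j^\pm=\infty$ if there is no such disk. The \emph{representativity} and \emph{hat-representativity} are
\[
r(\pi(L),\Pi)=\min_j\min\{r_j^+,r_j^-\},\qquad
\hat r(\pi(L),\Pi)=\min_j\max\{r_j^+,r_j^-\}.
\]

\begin{definition}
The diagram $\pi(L)$, and the link $L$, are \emph{weakly generalized alternating} if the following hold.
\begin{enumerate}
\item The diagram is alternating: each edge passes over at one end and under at the other.
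\item It is \emph{weakly prime}: if a simple closed curve meets it transversely twice and bounds a disk in $\Pi$, then that curve bounds a disk meeting the diagram in a single arc without crossings.
\item It meets every $\Pi_j$.
\item Every component of $L$ takes part in a crossing.
\item It is checkerboard colorable. In particular, the regions are colored white and shaded, with different colors on the two sides of each edge.
\item $r(\pi(L),\Pi)\geq4$.
\end{enumerate}
\end{definition}

We fix such a diagram for the rest of the paper, and write $M=Y-N(L)$ for the link exterior.

\section{Decomposition into chunks}\label{Sec:Chunks}

We describe the decomposition of \cite[Propositions~3.1 and~3.3]{HP} with the link left in place.

\subsection{Cutting along the checkerboard surfaces}\label{Sec:Cut}
Give $N(\Pi)$ a height coordinate $z\in(-2,2)$. Near each crossing choose polar coordinates on $\Pi$, with the understrand along $\theta=0,\pi$ and the overstrand along $\theta=\pm\pi/2$. Choose a smooth function from $\Pi-\{\text{crossings}\}$ to $[-1,1]$ that equals $-\cos2\theta$ near each crossing, and let $X$ be the closure of its graph. Taking the closure adds a vertical segment at each crossing, the \emph{crossing arc}. We may take $L$ to be the closure of the part of the graph lying over $\pi(L)$. Then $X$ is the union of the two checkerboard surfaces.

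The link and the crossing arcs form a trivalent graph $G\subset X$. We call the edges of $G$ that lie in $L$ \emph{link edges}. The components of $X-G$ are the \emph{interior faces}, one for each region. Two faces meet along a link edge, and four meet along a crossing arc.

Cutting $Y$ along $X$ gives a manifold homeomorphic to $Y-N(\Pi)$. Its components are the \emph{chunks}, and we again write $\Pi^\pm$ for the boundary surfaces created by the cut. Near a crossing $O$, at each height $|z|<1$, the set $z>-\cos2\theta$ consists of two opposite sectors. So $\Pi^+$ contains two copies of the crossing arc, joined at their top ends. Call their union $a_O$. The overstrand crosses $a_O$ at its midpoint, and the two halves of the understrand end at the endpoints of $a_O$.

Thus the preimage of $G$ in $\Pi^+$ is a copy of the diagram, in which $O$ is the midpoint of $a_O$. Each edge of this copy consists of a link edge together with a copy of the crossing arc at the end where it passes under. The same holds on $\Pi^-$ with over and under exchanged.

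\subsection{Truncation}
Removing a thin neighborhood $N(L)$ gives the \emph{truncated chunks}, which decompose $M$. What remains of the crossing arcs are the \emph{interior edges}. Each link edge is flanked by two \emph{truncation edges}, where its two faces meet $\bdy N(L)$. These cut $\bdy N(L)$ into quadrilateral \emph{truncation faces}, one for each overpass and one for each underpass.

\section{Normal surfaces and their words}\label{Sec:Normal}

\begin{assumption}
A surface $Z$ is compact and properly embedded in $M$, with $\bdy Z\subset\bdy N(L)$. It may be closed, and it may be nonorientable. As in \cite{PT}, incompressibility and boundary incompressibility are defined using embedded disks. A surface is \emph{essential} if it is incompressible, boundary incompressible and not boundary parallel. Disks, and spheres that bound balls, are not allowed as components of an essential surface.
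\end{assumption}

\subsection{Normal form}
\begin{definition}[{\cite[Definition~4.2]{PT}}]\label{Def:Normal}
A surface $Z$ is \emph{normal} if the following hold.
\begin{enumerate}
\item[(0)] For each truncated chunk $C$, every component of $Z\cap C$ other than a disk is incompressible in $C$.
\item[(1)] $Z$ is in general position with respect to the faces, edges and vertices.
\item[(2)] No closed curve of $Z$ in a face bounds a disk in that face.
\item[(3)] No arc of $Z$ in a face cuts off a disk from that face together with a subarc of a single edge.
\item[(4)] No arc of $Z$ in an interior face cuts off a disk from that face together with subarcs of a truncation edge and an adjacent interior edge.
\end{enumerate}
\end{definition}

Suppose $Z$ satisfies (1). A point where it meets an interior edge is a \emph{saddle}. Let $s$ be the number of saddles, $t$ the number of points of $Z$ on truncation edges, and $n$ the number of closed curves of $Z$ in interior faces. The \emph{weight} of $Z$ is $(s,t)$, and its \emph{complexity} is $(s,t,n)$. Both are ordered lexicographically.

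\subsection{Meridianal form}
\begin{definition}\label{Def:Meridianal}
A surface $Z$ is in \emph{meridianal form} if each component of $\bdy Z$ encircles a link edge, crossing each of the two truncation edges beside it once and meeting no other edge.
\end{definition}

Such a curve runs through one truncation face on each side of $\Pi$, and in each it cuts off the corner at the far end of the link edge from the corresponding crossing. So this is the meridianal form of \cite[Definition~5.1]{PT}. Any surface whose boundary consists of meridians can be isotoped into meridianal form, and a closed surface is in meridianal form vacuously.

If $Z$ is in meridianal form, cap it off with meridian disks to obtain a closed surface $\Zh\subset Y$ transverse to $G$. Conversely, a closed surface transverse to $G$ (so missing its vertices) meets $M$ in a surface in meridianal form, once $N(L)$ is thin. The points of $\Zh\cap L$ are the \emph{punctures}, and $p$ denotes their number.

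\subsection{Words}
Let $Z$ be in general position and in meridianal form, and put $\Gamma=\Zh\cap X$. This consists of $n$ circles and a graph. The vertices of the graph are the $p$ punctures, of valence two, and the $s$ saddles, of valence four. Each edge of $\Gamma$ takes the color of the face containing it.

Cutting $\Zh$ along $\Gamma$ gives connected \emph{pieces} $Z_i$, properly embedded in the chunks. Their boundary components are disjoint simple closed curves on $\Pi^+$ and $\Pi^-$, which we call \emph{upper} and \emph{lower curves}. Each edge of $\Gamma$ lies on one upper and one lower curve. Around a vertex of $\Gamma$, upper and lower corners alternate.

A curve crosses the diagram once for each of its corners. Label the crossing point $P$ for a puncture and $S$ for a saddle. This gives a cyclic word, and the \emph{length} of the curve is the number of letters. The color of the edges changes at each letter, so every length is even.

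A \emph{bigon} is a disk in a region of $\Pi^\pm$ bounded by an arc of a curve and a subarc of one edge of the diagram. By Section~\ref{Sec:Cut}, a bigon violates (3) if its two letters are the same, and violates (4) if they differ. So normal surfaces have no bigons.

\section{Combinatorial area}\label{Sec:Area}

Let $\ell(Z_i)$ be the total length of the boundary curves of a piece. Define its \emph{area} by
\[ a(Z_i)=\ell(Z_i)-4\chi(Z_i). \]

\begin{lemma}\label{Lem:Disks}
Suppose $Z$ is in meridianal form and satisfies conditions \textup{(1)--(4)} of Definition~\ref{Def:Normal}. If a piece $Z_i$ is a disk, then $\ell(Z_i)\geq4$.
\end{lemma}

\begin{proof}
Otherwise $c=\bdy Z_i$ has length $0$ or $2$. Since $r(\pi(L),\Pi)\geq4$, it bounds a disk in $\Pi^\pm$. If the length is $2$, then weak primeness gives such a disk that meets the diagram in one arc without crossings. This arc divides the disk into two bigons, which is impossible.

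If the length is $0$, then by (2) every disk in $\Pi^\pm$ bounded by $c$ contains a component of the diagram, and hence a crossing. Push a finger of $c$ across an edge of its region. The new curve meets the diagram twice and bounds a disk, and every disk it bounds contains a crossing. This contradicts weak primeness.
\end{proof}

\begin{proposition}\label{Prop:Count}
Suppose $Z$ is in meridianal form and satisfies conditions \textup{(1)--(4)}, and that $\Zh$ is a sphere meeting $X$. Then $p\geq4$. If $p=4$ and the diagram is cellular, then every piece is a disk of length four.
\end{proposition}

\begin{proof}
The graph $\Gamma$ has $p+s$ vertices and $p+2s$ edges, so $\chi(\Gamma)=-s$. Hence $\sum\chi(Z_i)=\chi(\Zh)-\chi(\Gamma)=2+s$. A puncture contributes two letters and a saddle contributes four, so $\sum\ell(Z_i)=2p+4s$. Therefore
\begin{equation}\label{Eqn:Count}
\sum_i a(Z_i)=2p-8.
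\end{equation}
Each piece is a planar surface with nonempty boundary. It has $\chi\leq0$ unless it is a disk, so by Lemma~\ref{Lem:Disks} every area is nonnegative. Thus $p\geq4$.

If $p=4$, every area is zero. Each piece is then a disk of length four or an annulus of length zero. The boundary curves of such an annulus lie in faces, which (2) forbids when all faces are disks.
\end{proof}

The case $p=0$ recovers the irreducibility statement of \cite[Corollary~3.16]{HP}.

\begin{lemma}\label{Lem:Irreducible}
The exterior $M$ is irreducible.
\end{lemma}

\begin{proof}
If not, choose a sphere $Z$ in general position that bounds no ball and has least complexity. It satisfies (2). Indeed, surgery along an innermost disk in a face would give two spheres of smaller complexity, one of which bounds no ball. It then satisfies (3), because pushing across an outermost disk would remove two saddles. Condition (4) is vacuous. Finally $Z$ meets $X$, since the chunks are irreducible. As $p=0$, this contradicts Proposition~\ref{Prop:Count}.
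\end{proof}

\section{Normal form and meridianal form}\label{Sec:Meridianal}

Any surface can be put in general position by a small isotopy, after which its weight is defined.

\begin{theorem}\label{Thm:Normal}
An essential surface $Z$ in general position in $M$ can be isotoped into normal form so that:
\begin{enumerate}
\item[(a)] the isotopy is a finite sequence of steps, none of which increases the weight;
\item[(b)] if $Z$ starts in meridianal form, then it is in meridianal form after every step.
\end{enumerate}
\end{theorem}

\begin{proof}
Complexities are well ordered. So it suffices to show that if $Z$ is not normal, then some isotopy lowers its complexity and keeps meridianal form when $Z$ has it.

We use two standard consequences of incompressibility. First, no component of $\bdy Z$ bounds a disk in $M$ with interior disjoint from $Z$, since $Z$ has no disk component. In particular $\bdy Z$ consists of essential curves on $\bdy N(L)$. Second, no component of $Z$ lies in a ball that meets $\bdy M$ in at most a disk. Hence, if disks $D$ and $E$ cut off such a ball, where $E\subset Z$ and the interior of $D$ misses $Z$, then replacing $E$ by $D$ is an isotopy of $Z$.

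\emph{Failure of \textup{(0)} or \textup{(2)}.}
If (0) fails, an innermost circle argument gives a disk $D$ inside a chunk $C$ such that $D\cap Z=\bdy D$ is essential in $Z\cap C$. If (2) fails, the face is an interior one, and we let $D$ be an innermost disk in it. In both cases $\bdy D$ bounds a disk $E\subset Z$, and $E$ meets $X$. By Lemma~\ref{Lem:Irreducible}, the sphere $D\cup E$ bounds a ball. Replace $E$ by $D$, pushing $D$ off the face in the second case. This deletes $E\cap X$, adds no intersections, and fixes $\bdy Z$. The complexity drops.

Now suppose (2) holds and (3) or (4) fails. Choose an outermost offending arc $\alpha$. It cuts off a disk $D$ with $D\cap Z=\alpha$. Let $\beta$ be the rest of $\bdy D$.

\emph{Failure of \textup{(3)} at an interior edge.}
Push $Z$ across $D$. This lowers $s$ by two and fixes $\bdy Z$.

\emph{Failure of \textup{(3)} at a truncation edge.}
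If $D$ lies in a truncation face, push $\bdy Z$ across $D$. If $D$ lies in an interior face, then boundary incompressibility implies that $\alpha$ cuts off a disk $E$ from $Z$. The properly embedded disk $D\cup E$ can be pushed off $Z$. Its boundary is trivial in $\bdy N(L)$, since otherwise a parallel component of $\bdy Z$ would bound a disk with interior disjoint from $Z$. So $D\cup E$ cuts off a ball. Replace $E$ by $D$ and push off the face. Either move lowers $t$ without raising $s$.

In both situations, one component of $\bdy Z$ meets a truncation edge twice, at the ends of $\alpha$. So this case does not occur in meridianal form.

\emph{Failure of \textup{(4)}.}
Push $Z$ across $D$, letting $\bdy Z$ slide along $\beta\cap\bdy N(L)$. This removes the saddle at one end of $\alpha$ and creates no other, so $s$ drops by one.

If $Z$ is in meridianal form, make this push in $Y$ instead. Extend $D$ through $N(L)$ to a triangle with one side on $\Zh$, one on a crossing arc and one on a link edge. The last two sides meet at a vertex $v$ of $G$. Push $\Zh$ across the triangle. The ball swept out is a regular neighborhood of the triangle in $Y$ cut along $\Zh$. It meets $L$ in an unknotted arc, and meets $G$ in a tripod centered at $v$. Two ends of the tripod lie on the old surface. The third, on the other link edge at $v$, lies on the new surface. So the push is an isotopy through surfaces transverse to $L$, which slides one puncture past $v$ and deletes one saddle. The result is transverse to $G$, hence in meridianal form, and its weight is $(s-1,t)$.
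\end{proof}

\section{Prime links}\label{Sec:Prime}

As in \cite{PT}, a link is \emph{prime} if its exterior contains no essential annulus bounded by two meridians.

\begin{theorem}\label{Thm:Prime}
Every weakly generalized alternating link is prime.
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Normal}, such an annulus could be made normal and in meridianal form. It would cap off to a sphere with $p=2$, contrary to Proposition~\ref{Prop:Count}.
\end{proof}

\section{Essential Conway spheres}\label{Sec:Conway}

An \emph{essential Conway sphere} is an essential planar surface in $M$ bounded by four meridians. When it is normal and in meridianal form, it is \emph{visible} if it meets each of $\Pi^+$ and $\Pi^-$ in one $PPPP$ curve. It is \emph{hidden} if it meets each of them in exactly two $PSPS$ curves.

\begin{theorem}\label{Thm:Conway}
Suppose the weakly generalized alternating diagram $\pi(L)$ is cellular and $\hat r(\pi(L),\Pi)>4$. Then every essential Conway sphere is isotopic to one that is visible or hidden.
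\end{theorem}

By Theorem~\ref{Thm:Normal}, we may take the Conway sphere $Z$ to be normal and in meridianal form. We show that any such $Z$ is already visible or hidden.

By Proposition~\ref{Prop:Count}, all pieces are disks of length four, which we call \emph{squares}. In particular $\Gamma$ is connected, so it lies over one component $\Pi_j$. Exchanging the two sides if necessary, assume $r_j^+>4$. Then every upper curve bounds a disk in $\Pi_j^+$. We only use the following consequence:
\begin{equation}\label{Eqn:Separates}
\text{every upper curve separates }\Pi_j^+.
\end{equation}
Lower curves may be essential.

\begin{lemma}\label{Lem:Corners}
The four corners of a square lie at distinct vertices of $\Gamma$.
\end{lemma}

\begin{proof}
The boundary of a square has two white and two shaded edges. As $\Zh$ is a sphere, every closed edge path in $\Gamma$ is a sum modulo $2$ of boundaries of squares. So it has an even number of edges of each color. But two corners of a square are joined either by a single edge, or by one edge of each color. Neither path can be closed.
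\end{proof}

A saddle at the crossing $O$ has two upper corners. These give two letters $S$ on the arc $a_O\subset\Pi^+$, placed symmetrically about $O$, with higher saddles giving letters nearer to $O$. We call the upper curves through these two letters \emph{partners} at that saddle.

\begin{lemma}\label{Lem:Once}
An upper curve meets each arc $a_O$ at most once.
\end{lemma}

\begin{proof}
If not, choose two points $x,y\in a_O$ on a common upper curve $c$, with as few letters between them on $a_O$ as possible. By \eqref{Eqn:Separates}, any other upper curve that meets the segment $xy$ meets it at least twice. So by minimality no letter lies between $x$ and $y$.

If $O$ lies between $x$ and $y$, they are the two upper corners of the highest saddle at $O$. This contradicts Lemma~\ref{Lem:Corners}.

Otherwise $x$ and $y$ lie on one edge of the diagram. Since $c$ separates, it crosses this edge in opposite directions at $x$ and $y$: once from white to shaded, and once from shaded to white. The four letters of $c$ alternate between these two kinds, so $x$ and $y$ are consecutive on $c$. The arc of $c$ between them lies in a region, which is a disk, and has both ends on one edge. It cuts off a bigon, contradicting normality.
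\end{proof}

\begin{lemma}\label{Lem:NoSS}
No edge of $\Gamma$ has saddles at both ends.
\end{lemma}

\begin{proof}
We first claim that if an upper curve $c$ contains such an edge $e$, then $c$ separates its partners at the two ends of $e$.

Direct each edge of the diagram on $\Pi^+$ toward the end where it passes under. At a letter $S$ on $a_O$, this direction points toward $O$. Following $a_O$ that way leads to the partner of $c$, and by Lemma~\ref{Lem:Once} it never returns to $c$. So the partner is different from $c$, and lies on the side of $c$ to which the direction points. Since the diagram is alternating, the directed edges run coherently around the disk region containing $e$. At the two ends of the chord $e$ they therefore point to opposite sides of $e$. This proves the claim.

Now suppose $e_0$ has saddles at both ends. Let $e_0,e_1,e_2,e_3$ be the edges, in cyclic order, of the \emph{lower} square containing $e_0$. Let $c_i$ be the \emph{upper} curve containing $e_i$. Where two consecutive edges of this square meet at a puncture, their upper curves coincide. Where they meet at a saddle, their upper curves are partners there.

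By the claim, $c_0$ separates $c_1$ from $c_3$. If $e_1$ and $e_2$ meet at a puncture, then $c_2=c_1$. If they meet at a saddle, then the claim applies to $e_1$, and $c_1$ separates $c_0$ from $c_2$. In either case $c_2$ lies on the same side of $c_0$ as $c_1$. By symmetry, $c_2$ also lies on the same side of $c_0$ as $c_3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Conway}]
By Lemma~\ref{Lem:NoSS}, the four edges at each saddle all end at punctures. The four punctures have eight edge ends in total, so $s\leq2$. The curves on each of $\Pi^+$ and $\Pi^-$ carry $4+2s$ letters altogether, four to a curve. So $s$ is even.

If $s=0$, there is one curve on each side, and it reads $PPPP$. Thus $Z$ is visible.

If $s=2$, there are two curves on each side, and all eight edges of $\Gamma$ join a saddle to a puncture. So each curve reads $PSPS$, and by Lemma~\ref{Lem:Corners} each passes through both saddles. Thus $Z$ is hidden.
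\end{proof}

\end{document}
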